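\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\x}{\times}
\newcommand{\Crit}{\mathrm{Crit}\,}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\RFC}{\mathrm{RFC}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
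\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}

\title{Lifts of Floer cylinders to negative line bundles and a short proof of the Floer Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albers and Kang on the Rabinowitz Floer homology with zero winding number of a negative line bundle. The problem of lifting a Floer cylinder from the base reduces to a scalar ordinary differential equation, which is uniquely solvable for every radius. An explicit formula for the holonomy of the lift then identifies the chain complex with the cone of the Floer cap product. We also reprove the application to orderability and translated points, under a weaker hypothesis.
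\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension $2n$ whose symplectic class has a fixed integral lift $[\om]\in\HH^2(M;\Z)$. Given $m\in\N$, let
\[
\wp:E\longrightarrow M
\]
be a Hermitian line bundle with $c_1^E=-m[\om]$. We write $r$ for the norm, $\OO_E$ for the zero section, and $W:=E\setminus\OO_E$. We fix a Hermitian connection whose connection form $\alpha$ on $W$ satisfies $d\alpha=m\wp^*\om$. Then $\Omega:=\wp^*\om+d(\pi r^2\alpha)$ is a symplectic form on $E$, and $\alpha$ is a contact form on each of the circle bundles
\[
\Sigma=\Sigma_\tau:=\{m\pi r^2=\tau\}\,,\qquad \tau>0\,.
\]

Our subject is the Rabinowitz Floer homology with zero winding number, $\RFH^{\w_0}(E,\Sigma_\tau)$, introduced by Albers and Kang \cite{AK23}. It is generated by closed Reeb orbits together with capping disks whose intersection number with $\OO_E$ is zero. Define $\nu\geq0$ by $\om(\pi_2(M))=\nu\Z$. We work under one of the following two hypotheses.
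\begin{enumerate}
\item[(A1)] $\nu=0$.
\item[(A2)] $\nu>0$, and $c_1^{TM}=\lambda\om$ on $\pi_2(M)$ with $\lambda\nu\geq2$ or $\lambda\nu\leq-n$.
\end{enumerate}
Let $\Lambda$ be the Novikov ring of $M$. Our aim is a short proof of the following result, which is \cite[Theorem 1.1]{AK23}.

\begin{thm}\label{thm:main}
Assume (A1) or (A2).
\begin{enumerate}[(a)]
\item The homology $\RFH^{\w_0}_*(E,\Sigma_\tau)$ is defined for every $\tau>0$ and does not depend on $\tau$. Iteration of generators makes it a $\Lambda$-module.
\item Let $\Psi^{c_1^E}$ denote the Floer cap product with $-c_1^E$. There is an exact sequence of $\Lambda$-modules
\[
\cdots\to\RFH_*^{\w_0}(E,\Sigma)\to\FH_*(M)\stackrel{\Psi^{c_1^E}}{\longrightarrow}\FH_{*-2}(M)\to\RFH^{\w_0}_{*-1}(E,\Sigma)\to\cdots\,.
\]
It is compatible with the action filtrations in the sense of Corollary \ref{cor:gysin}.
\item If (A1) holds or $\lambda\nu\leq-n$, then $\RFH_*^{\w_0}(E,\Sigma)\cong\HH_{*+n}(\Sigma;\Lambda)$ as $\Lambda$-modules, and the sequence in (b) is the classical Gysin sequence of $\Sigma\to M$ with coefficients in $\Lambda$.
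\item Write $(E^m,\Sigma^m)$ for the bundles with Chern class $-m[\om]$. There are natural homomorphisms
\[
T:\RFH_*^{\w_0}(E^m,\Sigma^m)\to\RFH_*^{\w_0}(E^1,\Sigma^1)\,,\quad P:\RFH_*^{\w_0}(E^1,\Sigma^1)\to\RFH_*^{\w_0}(E^m,\Sigma^m)
\]
with $P\circ T=m\cdot\mathrm{id}$ and $T\circ P=m\cdot\mathrm{id}$.
\item Let $\xi=\ker\alpha$. For every path $\{\varphi_t\}$ in $\Cont_0(\Sigma,\xi)$ starting at the identity, the homology $\RFH_*^{\w_0}(E,\Sigma,\{\varphi_t\})$ is defined and is isomorphic to $\RFH_*^{\w_0}(E,\Sigma)$ as a $\Z$-module. If $\RFH^{\w_0}(E,\Sigma)\neq0$, then $\widetilde{\Cont_0}(\Sigma,\xi)$ is orderable in the sense of \cite{EP00}, and each $\varphi\in\Cont_0(\Sigma,\xi)$ has a translated point for $\alpha$ in the sense of \cite{San12}.
\end{enumerate}
\end{thm}

In \cite{AK23}, part (e) is proved with $\lambda\nu\geq2$ replaced by the stronger condition $(\lambda-1)\nu\geq1$.

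The original proof works with three classes of almost complex structures. It uses continuation in $\tau$ to pass to small radii, where Frauenfelder's analysis of an integro Kazdan--Warner equation \cite{Fra08} applies. It then passes to time-independent data and counts $t$-dependent and $t$-independent cylinders separately. For parts (a)--(d) we replace all of this by two observations about a diagonal almost complex structure.
\begin{itemize}
\item The nonlinear term in the equation for a lift of a Floer cylinder does not depend on $t$. Hence all Fourier modes but one solve a linear equation, and the remaining mode solves a monotone ordinary differential equation. This gives existence, uniqueness and transversality of lifts for all $\tau>0$.
\item The rotation between the two ends of a lift is given by the explicit formula \eqref{eq:Theta}. Following its integer part along the one-dimensional Floer moduli spaces of $M$ computes the boundary operator.
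\end{itemize}
Thus (a)--(d) need no compactness, gluing or continuation argument in $E$. Part (e) does need Floer theory in $E$. There the simplification is that, for a sequence of cylinders in $W$, a sphere can bubble off only at a point where the limit meets $\OO_E$, and one index formula excludes such points. No transversality for spheres in $E$ is required.

We use no result of \cite{AK23} or \cite{Fra08}. We take for granted Hamiltonian Floer theory on $M$ as recalled in Section \ref{sec:base} and, for part (e), the general facts (F1)--(F4) of Section \ref{sec:homotopies} and the orderability criterion of \cite{EP00}.

\begin{rem}
$ $
\begin{enumerate}[(a)]
\item The winding number, its monotonicity along flow lines, and the correspondence between cylinders in $M$ and in $E$ for small $\tau$ are due to Frauenfelder \cite{Fra08}. An equation of the type in Lemma \ref{lem:ode} is solved in \cite[Theorem 3.1]{Fra22}, in order to compare two gradient flow equations on a symplectization.
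\item The cone of the cap product and the formulas for $T$ and $P$ are taken from \cite{AK23}. So is the idea of controlling bubbles in a root of $E$; we use a root of higher order over the universal cover of $M$. For gradient lines, the relation between holonomy and the Euler class appears in \cite{GG20}.
\item Adapting the split Floer homology of Diogo and Lisi \cite{DL19}, Bae, Kang and Kim \cite{BKK24} construct a Gysin sequence for a version of Rabinowitz Floer homology of the symplectization. For a non-primitive Euler class they deduce orderability and the existence of translated points under a hypothesis implied by each of (A1) and (A2).
\item In Section \ref{sec:contact}, the bound on the Lagrange multiplier follows Cieliebak and Frauenfelder \cite{CF09}. The perturbed functional and the argument with spectral numbers are those of \cite{AF10,AM13,AM18}.
\end{enumerate}
\end{rem}

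\section{Floer homology of the base}\label{sec:base}

\subsection{Hamiltonian Floer homology}

We write $S^1=\R/\Z$ and define Hamiltonian vector fields by $df=\om(X_f,\cdot)$. Let $\Gamma:=\pi_2(M)/(\ker\om\cap\ker c_1^{TM})$. Under either hypothesis $c_1^{TM}$ is injective on $\Gamma$, and $\Lambda=\Z[\Gamma]$, graded by $-2c_1^{TM}$.

Let $f:M\to\R$ be a $C^2$-small Morse function. The module $\FC_*(f)$ is freely generated by the pairs $\fp=(p,A)\in\Crit f\x\Gamma$, with action and degree
\[
\fa_f(\fp)=-\om(A)-f(p)\,,\qquad \mu_\FH(\fp)=\mu_{-f}(p)-n-2c_1^{TM}(A)\,.
\]
Here $\mu_{-f}$ is the Morse index of $-f$. Each degree contains finitely many generators. For a loop $j=(j_t)$ of compatible almost complex structures, let $\widehat\NN(\fp_-,\fp_+)$ be the space of solutions $q:\R\x S^1\to M$ of
\begin{equation}\label{eq:floer}
\p_sq+j_t(q)\big(\p_tq-X_f(q)\big)=0
\end{equation}
which converge to $p_\pm$ and represent $A_+-A_-$, and let $\NN(\fp_-,\fp_+)$ be its quotient by translation.

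We call $j$ regular if all solutions are cut out transversely and, in the case $\lambda\nu\leq-n$, no $j_t$ has a nonconstant holomorphic sphere. A generic $j$ is regular \cite{FHS95,HS95}; for the second condition, simple spheres form families of dimension $2n+2c_1^{TM}-5<0$. We fix a regular $j$. Then either there are no spheres or each sphere lowers the index by at least $4$. Hence the moduli spaces of index at most $3$ are compact up to breaking.

We use the standard coherent orientations \cite{FH93}, and orient $\NN$ so that $\p_s$ followed by the orientation of $\NN$ gives that of $\widehat\NN$. Counting cylinders of index one with their signs $\epsilon(q)$ defines the boundary operator $\p$, whose homology is $\FH_*(M)$.

\subsection{Floer cap product and its cone}\label{sec:cap}

We write $E\cong E_0^{\otimes\ell}$, where $(E_0,\ell)=(E,1)$ or, for part (d) only, $(E_0,\ell)=(E^1,m)$. Let $\sigma_0$ be a generic section of $E_0$, and put
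\[
\sigma:=\sigma_0^{\otimes\ell}\,,\qquad N:=\sigma_0^{-1}(0)\,.
\]
We coorient $N$ opposite to $d\sigma_0$, so that it is dual to $-c_1^{E_0}$. By genericity $N$ misses $\Crit f$ and is transverse to the maps $q\mapsto q(0,0)$. In particular the line $q(\R,0)$ misses $N$ if $q$ has index one. The formula
\[
\psi(\fp_-):=\sum_{\mu_\FH(\fp_+)=\mu_\FH(\fp_-)-2}\#\big\{q\in\widehat\NN(\fp_-,\fp_+)\mid q(0,0)\in N\big\}\,\fp_+
\]
defines a $\Lambda$-linear chain map which does not increase the action. For $\ell=1$ it induces $\Psi^{c_1^E}$. Continuation maps between different choices of $(f,j,N)$ are chain homotopy equivalences and commute with $\psi$ up to chain homotopy, all over $\Lambda$; see \cite{LO96,PSS96}.

The complex $\Cone(\psi)$ has generators $\check\fp$ of degree $\mu_\FH(\fp)$ and $\hat\fp$ of degree $\mu_\FH(\fp)+1$, and the boundary operator
\[
\check\fp\longmapsto(\p\fp)^\vee+(\psi\fp)^\wedge\,,\qquad \hat\fp\longmapsto-(\p\fp)^\wedge\,.
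\]
By the preceding paragraph, its homology and its long exact sequence are independent of $(f,j,N)$ up to isomorphism.

\begin{lem}\label{lem:classical}
Let $\ell=1$, and assume (A1) or $\lambda\nu\leq-n$. Then $\HH_*(\Cone(\psi))\cong\HH_{*+n}(\Sigma;\Lambda)$, and the long exact sequence of the cone is the classical Gysin sequence.
\end{lem}

\begin{proof}
Take a time-independent $j_0$ for whose metric $f$ is Morse--Smale. After $f$ is scaled by a small constant, every solution of \eqref{eq:floer} for $j_0$ with $\om([q])=0$ is a gradient line of $f$ and is cut out transversely \cite[Section 7]{HS95}. Solutions of zero area have too little energy to bubble, so their contributions to $\p$ and $\psi$ do not change when $j_0$ is replaced by a nearby regular $j$. For this $j$ there are no other solutions. Indeed, $\om([q])<0$ would make the energy negative. The case $\om([q])>0$ is impossible under (A1), and otherwise would give a nonconstant solution of index at most $2n+2\lambda\nu\leq0$. So $\FC_*(f)=(\MC\otimes\Lambda)_{*+n}$, where $\MC$ is the Morse complex of $-f$, and $\psi=\psi_0\otimes\mathrm{id}$, where $\psi_0$ counts gradient lines through $N$.

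Let $D$ be the disk bundle bounded by $\Sigma$, and scale $\sigma$ to take values in $D$. Using smooth chains in general position, consider
\[
\MC_*\longrightarrow\mathrm{C}_*(D)\longrightarrow\mathrm{C}_*(D,\Sigma)\longrightarrow\MC_{*-2}\,.
\]
The first map sends a critical point to the image under $\sigma$ of its compactified unstable manifold. The last one counts intersections with the stable manifolds in $\OO_E$. Both are quasi-isomorphisms, the last by the Thom isomorphism, and the composition is $-\psi_0$. Hence the long exact sequence of $\Cone(\psi_0)$ is that of the pair $(D,\Sigma)$, rewritten by the Thom isomorphism. This is the definition of the Gysin sequence. All complexes are free, so the conclusion persists after tensoring with $\Lambda$.
\end{proof}

\section{Action functional and lifts of Floer cylinders}\label{sec:lifts}

\subsection{Rabinowitz action functional and winding number}

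We set
\[
\fr:=1+m\pi r^2\,,\qquad \mu_\tau:=\fr-1-\tau\,,\qquad \vartheta:=\tfrac1m\fr\,\alpha\,,\qquad F:=\fr\cdot f\circ\wp\,.
\]
Then $\Omega=d\vartheta$ on $W$. With $R(x)=2\pi ix$, the Hamiltonian vector field of $\fr$ is $X:=-mR$, and $X_F$ is the sum of $(f\circ\wp)X$ and the horizontal lift of $X_f$. For a function $\gamma:S^1\to[0,\infty)$ of integral one and a Hamiltonian $H$ on $E$, we put
\[
\cA_{\gamma,H}\big([u,\bar u],\eta\big):=-\int_{D^2}\bar u^*\Omega-\eta\int_0^1\gamma\,\mu_\tau(u)\,dt-\int_0^1H_t(u)\,dt\,.
\]
Here $\eta\in\R$, $u$ is a loop in $E$, and $\bar u$ is a capping disk, taken modulo $\ker\Omega\cap\ker c_1^{TE}$. Since $c_1^{TE}=c_1^{TM}-m\om$, recappings are parametrized by $\Gamma$. The functional which defines $\RFH^{\w_0}(E,\Sigma_\tau)$ is $\cA^\tau_f:=\cA_{1,F}$.

The winding number of a capped loop in $W$ is
\[
\bar u\cdot\OO_E=\int_{S^1}u^*\alpha-m\int_{D^2}\bar u^*\wp^*\om\,.
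\]
The pair $(E,W)$ fibers over $M$ with fiber $(\C,\C^*)$, so this number identifies $\pi_2(E,W)$ with $\Z$. Thus it vanishes exactly when $\bar u$ can be pushed into $W$, and then $\int\bar u^*\Omega=\int u^*\vartheta$.

A critical point of $\cA^\tau_f$ is a loop $u(t)=e^{-2\pi im(\eta+f(p))t}u(0)$ in the fiber of $\Sigma_\tau$ over some $p\in\Crit f$. Let $A=[\wp\circ\bar u]$ and $\fp=(p,A)$. The winding number is $m(\fa_f(\fp)-\eta)$. So the critical points with zero winding number form one circle $S_\fp$ for each $\fp$. On it $u$ covers the fiber $m\om(A)$ times, and
\begin{equation}\label{eq:action}
\eta=\fa_f(\fp)\,,\qquad \cA^\tau_f=(1+\tau)\fa_f(\fp)\,.
\end{equation}
The turns around the fiber contribute $-2m\om(A)$ to the index $-\mu_{\mathrm{CZ}}$, and the capping contributes $-2c_1^{TE}(A)$. Hence $S_\fp$ has index $\mu_\FH(\fp)$. We identify $S_\fp$ with the fiber over $p$ by $u\mapsto u(0)$. An element $B\in\Gamma$ maps $S_\fp$ to $S_{B\fp}$ by iterating generators,
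\begin{equation}\label{eq:iterate}
(u,\eta)\longmapsto\big(e^{2\pi im\om(B)t}u,\ \eta-\om(B)\big)\,,
\end{equation}
and this preserves $u(0)$.

We use the diagonal almost complex structure $J=i\oplus j$ on $TE=\wp^*E\oplus\wp^*TM$. A pair $(u,\eta)$ is a negative gradient flow line of $\cA^\tau_f$ if and only if $q=\wp\circ u$ solves \eqref{eq:floer} and $u$, as a section of $q^*E$, solves
\begin{equation}\label{eq:vertical}
\nabla_su+i\nabla_tu=2\pi m\big(\eta+f(q)\big)u\,,\qquad \eta'=\int_0^1\mu_\tau(u)\,dt\,.
\end{equation}
The first equation is a linear Cauchy--Riemann equation. Along a flow line between critical points, the zeros of $u$ are therefore finite in number and count positively, and their sum is the increase of the winding number. In particular, a flow line between critical points with zero winding number stays in $W$. We denote by $\widehat\MM(\fp_-,\fp_+)$ the space of flow lines from $S_{\fp_-}$ to $S_{\fp_+}$, and by $\ev_\pm$ the evaluation maps at the ends. The circle acts freely on this space by rotating the fibers.

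\subsection{Existence and uniqueness of lifts}

Exponential decay is always understood to include all derivatives.

\begin{lem}\label{lem:ode}
Let $c>0$, and let $\kappa:\R\to\R$ decay exponentially. Then
\[
x''=c\,(e^{4\pi x}-1)+\kappa
\]
has exactly one solution tending to zero at both ends, and this solution decays exponentially.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon\|\kappa\|_{L^1}\leq c$ and let $v:=-\frac1{2\varepsilon}e^{-\varepsilon|\cdot|}*\kappa$. This function is bounded, and $|v''-\kappa|=\varepsilon^2|v|\leq c/2$. For large $C$, therefore, $v-C$ is a subsolution and $v+C$ is a supersolution. We solve Dirichlet problems between them on an exhausting sequence of intervals and pass to a limit. This gives a bounded solution $x$.

Any sequence of translates of $x$ by $s_k\to\pm\infty$ subconverges to a bounded solution $y$ of $y''=c(e^{4\pi y}-1)$. Since
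\[
(y^2)''=2(y')^2+2cy(e^{4\pi y}-1)\geq0\,,
\]
the bounded function $y^2$ is constant, and so $y=0$. Thus $x\to0$ at both ends. The equation has the form $x''=a(s)x+\kappa$ with $\inf a>0$, and comparison with $Ce^{-\delta|s|}$ for small $\delta>0$ gives exponential decay. Finally, the difference of two solutions satisfies $y''=a(s)y$ with some $a>0$, so it vanishes by the maximum principle.
\end{proof}

\begin{prop}\label{prop:lift}
For every $\tau>0$, each $q\in\widehat\NN(\fp_-,\fp_+)$ has a lift $(u,\eta)\in\widehat\MM(\fp_-,\fp_+)$, which is unique up to the circle action.
\end{prop}

\begin{proof}
Choose a smooth lift $v:\R\x S^1\to\Sigma_\tau$ of $q$ which converges exponentially to loops in $S_{\fp_\pm}$. This is possible because, by Stokes' theorem, the covering numbers at the two ends of a lift differ by $m\om([q])=m\om(A_+)-m\om(A_-)$. A solution $u$ has no zeros and has the same covering numbers as $v$. So $u=e^{2\pi\zeta}v$ for a function $\zeta:\R\x S^1\to\C$, and \eqref{eq:vertical} becomes
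\begin{equation}\label{eq:zeta}
(\p_s+i\p_t)\zeta=m\eta+g\,,\qquad \eta'=\tau\int_0^1\big(e^{4\pi\re\zeta}-1\big)\,dt\,,
\end{equation}
where $g:=mf(q)+\alpha(\p_tv)-i\alpha(\p_sv)$. The function $g$ converges exponentially to $-m\fa_f(\fp_\pm)$. The boundary conditions say that $\zeta$ tends to imaginary constants and $\eta$ to $\fa_f(\fp_\pm)$.

We split each function as $\zeta=\zeta_0(s)+\zeta_\perp(s,t)$, where $\zeta_0$ is the mean over $t$. Then
\[
(\p_s+i\p_t)\zeta_\perp=g_\perp\,,\qquad \im\zeta_0'=\im g_0\,.
\]
On the $k$-th Fourier mode, $\p_s+i\p_t$ acts as $\p_s-2\pi k$. So the first equation has a unique bounded solution, and it decays exponentially. The second equation determines $\im\zeta_0$ up to a constant, which corresponds to the circle action. Now put
\[
y:=\frac1{4\pi}\log\int_0^1e^{4\pi\re\zeta_\perp}\,dt\,,\qquad x:=\re\zeta_0+y\,.
\]
The function $y$ is already determined and decays exponentially. What remains of \eqref{eq:zeta} is
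\[
x'=m\eta+\re g_0+y'\,,\qquad \eta'=\tau(e^{4\pi x}-1)\,.
\]
Eliminating $\eta$ gives the equation of Lemma \ref{lem:ode} with $c=m\tau$ and $\kappa=\re g_0'+y''$. The lemma determines $x$, and $\eta=(x'-\re g_0-y')/m$ has the required limits.
\end{proof}

\subsection{Transversality}

We linearize in the usual Sobolev spaces with a small exponential weight, allowing the variation of $u$ to be asymptotic to multiples of $R$. The resulting operator is Fredholm.

\begin{lem}\label{lem:regular}
The linearized operator is onto at every flow line $(u,\eta)$ between critical points of $\cA^\tau_f$, whatever their winding numbers. If $u$ has no zeros, the kernel of its vertical part is spanned by $(R(u),0)$.
\end{lem}

\begin{proof}
The operator is triangular. One diagonal block is the linearization of \eqref{eq:floer}, which is onto. The other, the vertical part, is the linearization $D^{\mathrm v}$ of \eqref{eq:vertical} with $q$ fixed. We apply it to variations of the form $(2\pi\hat\zeta u,\hat\eta)$. Up to the factor $2\pi u$ in the first component, the result is
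\begin{equation}\label{eq:model}
\mathfrak{D}_c(\hat\zeta,\hat\eta):=\Big((\p_s+i\p_t)\hat\zeta-m\hat\eta\,,\ \ \hat\eta'-\int_0^1c\,\re\hat\zeta\,dt\Big)\,,\qquad c:=4m\pi^2r(u)^2\,.
\end{equation}
The mean $c_0(s)$ is positive and tends to $4\pi\tau$ at both ends. The operator $\mathfrak D_c$ is triangular with three diagonal blocks.
\begin{itemize}
\item On $\hat\zeta_\perp$ it is $\p_s+i\p_t$, which is bijective.
\item On $\im\hat\zeta_0$ it is $\p_s$. Since constant limits are allowed, this is onto, and its kernel consists of the constants.
\item On $(x,\hat\eta)$ with $x=\re\hat\zeta_0$ it is $(x'-m\hat\eta,\ \hat\eta'-c_0x)$. This has the same hyperbolic limit at both ends, hence index zero. An element of its kernel solves $x''=mc_0x$ and so vanishes. Thus it is bijective.
\end{itemize}
Therefore $\mathfrak D_c$ is onto with kernel $i\R$. If $u$ has no zeros, $D^{\mathrm v}$ is conjugate to $\mathfrak D_c$. In general, the image of $D^{\mathrm v}$ contains all pairs whose first component is a multiple of $u$ by a test function and whose second component is a test function. These pairs are dense because $u$ has finitely many zeros, and the image is closed.
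\end{proof}

By Proposition \ref{prop:lift} and Lemma \ref{lem:regular}, the projection $\widehat\MM(\fp_-,\fp_+)\to\widehat\NN(\fp_-,\fp_+)$ is a principal circle bundle. We orient its total space by $R$ followed by the orientation of the base.

\subsection{Holonomy}

We identify $S_\fp$ with $\R/\Z$ by the argument of $u(0)/\sigma(p)$, divided by $2\pi$. For a Floer cylinder $q$ whose line $q(\R,0)$ misses $N$, we define
\begin{equation}\label{eq:Theta}
\Theta(q):=m\int_{\R\x[0,1]}\big(\tfrac12-t\big)\,q^*\om-\int_{q(\R,0)}\sigma^*\alpha\ \in\R\,.
\end{equation}

\begin{lem}\label{lem:holonomy}
$ $
\begin{enumerate}[(a)]
\item Every lift $w$ of $q$ satisfies $\ev_+(w)-\ev_-(w)=\Theta(q)$ modulo $\Z$.
\item If cylinders $q_k$ of index two break into $(q,q')$, then $\Theta(q_k)\to\Theta(q)+\Theta(q')$.
\item Along an oriented one-dimensional space $\NN(\fp_-,\fp_+)$, the function $\Theta$ is smooth except at finitely many points. There it jumps by integers, and the sum of the jumps is $-\ell$ times the coefficient of $\fp_+$ in $\psi(\fp_-)$.
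\end{enumerate}
\end{lem}

\begin{proof}
Let $w=(u,\eta)$ and $I(t):=\int_\R\alpha(\p_su(s,t))\,ds$. Following the argument of $u/\sigma$ along the line $t=0$, we see that $\ev_+(w)-\ev_-(w)$ is congruent to $I(0)-\int_{q(\R,0)}\sigma^*\alpha$. Since $\nabla u=(d\log r(u)+2\pi i\,u^*\alpha)u$, the first equation in \eqref{eq:vertical} gives $2\pi\alpha(\p_su)=-\p_t\log r(u)$. Hence $\int_0^1I\,dt=0$. Moreover $d(u^*\alpha)=mq^*\om$ gives
\[
I'(t)=m\om([q])-m\int_\R\om(\p_sq,\p_tq)\,ds\,.
\]
As $I$ is periodic,
\[
I(0)=\int_0^1\big((t-\tfrac12)I\big)'\,dt=\int_0^1(t-\tfrac12)I'\,dt=m\int_{\R\x[0,1]}\big(\tfrac12-t\big)\,q^*\om\,.
\]
This proves (a).

The lines of $q$ and $q'$ miss $N$, and so do those of $q_k$ for large $k$. The derivatives of $q_k$ decay exponentially along the neck and the ends, uniformly in $k$. So both integrals in \eqref{eq:Theta} pass to the limit, which is (b).

For (c), let $q_a$ be a positive local parametrization. The points $(s,a)$ with $q_a(s,0)\in N$ are the points counted by $\psi$, and there are finitely many. The form $\sigma^*\alpha$ has the smooth differential $m\om$, and its integral over a small circle around such a point tends to the local degree of $\sigma$. By Stokes' theorem in the $(s,a)$-plane, each point therefore makes $\Theta$ jump by this degree. With our coorientation of $N$, the degree is $-\ell$ times the intersection sign.
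\end{proof}

\section{Floer Gysin sequence}\label{sec:gysin}

\subsection{Rabinowitz Floer complex with zero winding number}

We choose a perfect Morse function $h$ on the fibers of $\Sigma$ over $\Crit f$, and hence on every $S_\fp$. Let $\check\fp$ be its minimum and $\hat\fp$ its maximum, of degrees $\mu_\FH(\fp)$ and $\mu_\FH(\fp)+1$. These points generate $\RFC^{\w_0}_*(\cA^\tau_f)$. We require $(\check\fp_-,\hat\fp_+)$ to be a regular value of $\ev_-\x\ev_+$ on the spaces $\widehat\MM(\fp_-,\fp_+)$ and on their fiber products. This holds for generic $h$, because minima and maxima can be moved independently. Multiplying $\sigma_0$ by a $U(1)$-valued function, we arrange that $\hat\fp=0$ in $\R/\Z$. Then $\check\fp$ is represented by some $a_\fp\in(0,1)$.

The boundary operator $\p^{\w_0}$ counts flow lines with cascades \cite{Fra04,BO09} between generators whose degrees differ by one. These are sequences of nonconstant flow lines of $\cA^\tau_f$, taken modulo translation and joined to each other and to the two generators by flow lines of $-\nabla h$. Winding numbers do not decrease, so all circles which occur are of the form $S_\fp$. By Proposition \ref{prop:lift}, each cascade lies over a nonconstant Floer cylinder and so lowers $\mu_\FH$. The two flow lines of $-\nabla h$ from $\hat\fp$ to $\check\fp$ cancel. This leaves two cases, in which we spell out the usual sign rule.

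\begin{enumerate}[(i)]
\item Let $\mu_\FH(\fp)-\mu_\FH(\fp')=1$. Each $q\in\NN(\fp,\fp')$ has one lift starting at $\check\fp$ and one lift ending at $\hat\fp'$, and these are different. The first contributes $\epsilon(q)\check\fp'$ to $\p^{\w_0}\check\fp$. The second contributes $-\epsilon(q)\hat\fp'$ to $\p^{\w_0}\hat\fp$; the minus is the Koszul sign of the one-dimensional unstable manifold of $\hat\fp$.
\item Let $\mu_\FH(\fp)-\mu_\FH(\fp'')=2$. Let $\XX$ be the space of flow lines with cascades which start at $\check\fp$ and end anywhere on $S_{\fp''}$. Those with one cascade form a copy of $\NN(\fp,\fp'')$. Those with two cascades form one half-line for each broken cylinder $(q,q')$, parametrized by the flow time of $-\nabla h$. We attach each half-line to the corresponding boundary point of the compactification of $\NN(\fp,\fp'')$ and extend the orientation over it. The coefficient $\delta(\fp,\fp'')$ of $\hat\fp''$ in $\p^{\w_0}\check\fp$ is the signed count of preimages of $\hat\fp''$ under $\ev_+:\XX\to S_{\fp''}$.
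\end{enumerate}
Writing $\delta\fp:=\sum\delta(\fp,\fp'')\fp''$, we have
\begin{equation}\label{eq:boundary}
\p^{\w_0}\check\fp=(\p\fp)^\vee+(\delta\fp)^\wedge\,,\qquad \p^{\w_0}\hat\fp=-(\p\fp)^\wedge\,.
\end{equation}
A convention which changes the overall sign of $\delta$ gives the same complex after $\hat\fp\mapsto-\hat\fp$.

\begin{prop}\label{prop:cone}
The counts $\delta(\fp,\fp'')$ are finite, and $\p^{\w_0}\circ\p^{\w_0}=0$. There is a $\Lambda$-linear isomorphism of chain complexes
\[
\Cone(\ell\psi)\longrightarrow\big(\RFC^{\w_0}_*(\cA^\tau_f),\p^{\w_0}\big)\,.
\]
It identifies the filtration by $(1+\tau)\fa_f$ with the filtration by $\cA^\tau_f$.
\end{prop}

\begin{proof}
For a cylinder $q$ of index one starting at $\fp$, the number $a_\fp+\Theta(q)$ is not an integer, by the choice of $h$. We denote its integer part by $\lfloor q\rfloor$. Define $\theta:\XX\to\R$ as follows. On $\NN(\fp,\fp'')$ let $\theta(q):=a_\fp+\Theta(q)$. On the half-line of a cylinder $(q,q')$ broken at $\fp'$, let
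\[
\theta(t):=\phi^t\big(a_\fp+\Theta(q)\big)+\Theta(q')\,,\qquad t\geq0\,,
\]
where $\phi^t$ is the flow of $-\nabla h$ on $S_{\fp'}$, lifted to $\R$. By Lemma \ref{lem:holonomy}, $\theta$ represents $\ev_+$ and is continuous apart from the jumps in part (c) of that lemma. The flow $\phi^t$ fixes the integers and moves every other point towards $a_{\fp'}+\Z$. Hence
\[
\lim_{t\to\infty}\theta(t)=\lfloor q\rfloor+a_{\fp'}+\Theta(q')\,.
\]
This is not an integer, and its integer part is $\lfloor q\rfloor+\lfloor q'\rfloor$. By the choice of $h$, the value $\theta(0)$ is not an integer either, and $\ev_+$ meets $\hat\fp''$ transversely. As $\XX$ is compact up to the ends of its finitely many half-lines, $\delta(\fp,\fp'')$ is a finite count.

Consider the step function $\lfloor\theta\rfloor$ on the oriented one-manifold $\XX$. Its jumps at the points where $\ev_+=\hat\fp''$ add up to $\delta(\fp,\fp'')$. Its other jumps add up to $-\ell\psi(\fp,\fp'')$, where $\psi(\fp,\fp'')$ is the matrix coefficient of $\psi$. The sum of all jumps is the signed sum of the values at the ends, so
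\[
\delta(\fp,\fp'')-\ell\psi(\fp,\fp'')=\pm\sum_{(q,q')}\epsilon(q)\epsilon(q')\big(\lfloor q\rfloor+\lfloor q'\rfloor\big)\,.
\]
Here $\pm$ is the universal sign in the boundary orientation of Floer moduli spaces. With the same sign, put
\[
G\fp:=\pm\sum_{\mu_\FH(\fp')=\mu_\FH(\fp)-1}\ \sum_{q\in\NN(\fp,\fp')}\epsilon(q)\lfloor q\rfloor\,\fp'\,.
\]
Then the last identity reads
\begin{equation}\label{eq:homotopy}
\delta=\ell\psi+\p G+G\p\,.
\end{equation}
By \eqref{eq:boundary} and \eqref{eq:homotopy}, the bijection
\[
\check\fp\longmapsto\check\fp+(G\fp)^\wedge\,,\qquad \hat\fp\longmapsto\hat\fp
\]
intertwines the boundary operator of $\Cone(\ell\psi)$ with $\p^{\w_0}$. In particular $\p^{\w_0}$ squares to zero. The numbers $\epsilon(q)$ and $\lfloor q\rfloor$ do not depend on cappings, so the bijection is $\Lambda$-linear for the action \eqref{eq:iterate}. Since $G$ lowers $\fa_f$, the claim about filtrations follows from \eqref{eq:action}.
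\end{proof}

Thus the homology $\RFH^{\w_0}_*(E,\Sigma_\tau)$ of this complex is defined. The cone does not involve $\tau$ or $h$, and its homology is independent of $f$ and $j$. This proves Theorem \ref{thm:main}.(a). Our complex is the one which \cite{AK23} attaches to a diagonal $J$, except that there $\tau$ has to be small. For other choices of $J$ see Remark \ref{rem:otherJ}.

\subsection{The exact sequence}

A superscript $(a,b)$ denotes the homology of the subquotient spanned by the generators with action in $(a,b)$. Proposition \ref{prop:cone} with $\ell=1$ has the following consequence.

\begin{cor}\label{cor:gysin}
Let $-\infty\leq a<b\leq\infty$, and put $(a',b')=((1+\tau)a,(1+\tau)b)$. There is an exact sequence
\[
\cdots\to\RFH_*^{\w_0,(a',b')}(\cA^\tau_f)\to\FH_*^{(a,b)}(f)\stackrel{\Psi^{c_1^E}}{\longrightarrow}\FH_{*-2}^{(a,b)}(f)\to\RFH_{*-1}^{\w_0,(a',b')}(\cA^\tau_f)\to\cdots\,,
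\]
namely that of the filtered cone of $\psi$. It commutes with the maps induced by changing the action window, and it is $\Lambda$-linear for $(a,b)=(-\infty,\infty)$.
\end{cor}

This is Theorem \ref{thm:main}.(b), and part (c) follows from Lemma \ref{lem:classical}.

\subsection{Transfer and projection}

We take $E_0=E^1$ and use one section $\sigma_0$ for both $E^1$ and $E^m$. By Proposition \ref{prop:cone}, the two Rabinowitz Floer complexes are $\Cone(\psi)$ and $\Cone(m\psi)$, with the same $\psi$. We define
\[
\begin{aligned}
T&:\Cone(m\psi)\to\Cone(\psi)\,, & T\check\fp&:=m\check\fp\,, & T\hat\fp&:=\hat\fp\,,\\
P&:\Cone(\psi)\to\Cone(m\psi)\,, & P\check\fp&:=\check\fp\,, & P\hat\fp&:=m\hat\fp\,.
\end{aligned}
\]
On each fiber these are the transfer and the projection of the $m$-fold covering $\Sigma^1\to\Sigma^m$. They are $\Lambda$-linear filtered chain maps, and both compositions are multiplication by $m$. They induce morphisms of the exact sequences of the cones. They also commute with continuation maps, because a chain homotopy for $\psi$, multiplied by $m$, is one for $m\psi$. This proves Theorem \ref{thm:main}.(d).

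\section{Contact Hamiltonians and orderability}\label{sec:contact}

\subsection{Perturbed functionals and homotopies}\label{sec:homotopies}

We fix $\tau>0$ and a function $\gamma_0\geq0$ of integral one with support in $(0,\frac12)$. Let $\KK$ be the space of Hamiltonians with compact support in $(\frac12,1)\x W$, and write $\cA_K:=\cA_{\gamma_0,K}$ for $K\in\KK$. A critical loop of $\cA_K$ first runs along a fiber of $\Sigma_\tau$ and then follows the flow of $K$. Hence it is determined by $\eta$ and $x=u(\frac12)$, subject to
\begin{equation}\label{eq:crit}
x\in\Sigma_\tau\,,\qquad \phi^1_K(x)=e^{2\pi im\eta}x\,.
\end{equation}

We join $\cA^\tau_f$ to these functionals through the contractible set of pairs $(\gamma,H)$
\[
\PP:=\big\{(1,cF)\mid c\in[0,1]\big\}\cup\big\{(1-c+c\gamma_0,0)\mid c\in[0,1]\big\}\cup\big\{(\gamma_0,K)\mid K\in\KK\big\}\,.
\]
A homotopy is a smooth path $(\gamma_s,H_s)$ in $\PP$ which is constant for large $|s|$. Each of its ends is either $(1,F)$ or a pair $(\gamma_0,K)$ with $\cA_K$ Morse. We choose a shell $U=\{r_0<r<r_1\}$ with $r_0>0$ which contains $\Sigma_\tau$ and the supports of all $K$ involved. It then contains all critical loops. We use $\Omega$-compatible almost complex structures $J=J(s,\eta,t)$ which are bounded in $C^\infty$, independent of $s$ for large $|s|$, and equal to $i\oplus j$ outside $U$. At an end $(1,F)$ we take $J=i\oplus j$ everywhere. With
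\[
b(s,t):=\int_0^t\p_s\gamma_s(t')\,dt'\,,\qquad Y:=\p_tu-\eta\gamma X-X_H\,,
\]
the equation is
\begin{equation}\label{eq:continuation}
\p_su-\eta bX+JY=0\,,\qquad \eta'=\int_0^1\gamma\,\mu_\tau(u)\,dt\,.
\end{equation}
The function $b$ is periodic in $t$, and the term $\eta bX$ is included to keep $\eta$ out of the energy identity. For constant data, \eqref{eq:continuation} is the negative gradient flow equation. The energy of a solution is
\[
\EE:=\int_\R e(s)^2\,ds\,,\qquad e(s)^2:=\|Y(s,\cdot)\|_{L^2}^2+\eta'(s)^2\,.
\]
Outside $U$ the section $u$ still solves a linear Cauchy--Riemann equation. As before, solutions between critical points with zero winding number therefore stay in $W$.

We take the following facts from the general theory. Their proofs do not involve exactness or the geometry at infinity.
\begin{enumerate}
\item[(F1)] Any $K\in\KK$ is a $C^\infty$-limit of $K_i\in\KK$, with supports in a fixed compact set, for which $\cA_{K_i}$ is Morse \cite[Theorem 2.14]{AF10}.
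\item[(F2)] A bounded solution of finite energy converges exponentially to critical points, and its linearized operator is Fredholm. The index is the difference of the degrees of the ends \cite[Section 4]{CF09}. Here the degree is the suitably normalized Conley--Zehnder index, and a circle $S_\fp$ counts as $\hat\fp$ at the negative end and as $\check\fp$ at the positive end.
\item[(F3)] For a Morse functional $\cA_K$ and generic $J(\eta,t)$, all flow lines are cut out transversely \cite{FHS95,BO10}, \cite[Section 4]{AbM18}. For homotopies and one-parameter families of homotopies, the same holds, with transverse evaluation maps, after a small generic term is added to $H_s$. This term is supported in $U$, vanishes where $\p_s\gamma\neq0$, and decays exponentially in $s$. The proof varies the data only near the ends of a solution, which lie in $U$, and concludes by unique continuation.
\item[(F4)] Suppose the spaces of flow lines with cascades of dimension at most one are cut out transversely and compact up to breaking. Then gluing and coherent orientations give boundary operators, continuation maps and chain homotopies. On homology, continuation maps depend only on the homotopy class of the path, compose under concatenation, and are the identity for constant data \cite{FH93,Fra04,BO09}.
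\end{enumerate}

The orientations of Section \ref{sec:lifts} extend to a coherent system as required in (F4). Such a system is obtained by orienting the determinant of one capping operator for each critical point. The vertical bundle over $W$ is canonically trivial, and in this trivialization the vertical part of the linearized operator of $\cA^\tau_f$ is $\mathfrak D_c$ from \eqref{eq:model}. Its asymptotic operator is the same at all points of all circles $S_\fp$. So we may use the sum of one fixed vertical capping operator and the capping operator of $\fp$ in $M$. The operators $\mathfrak D_c$ form a convex family of surjections with kernel $i\R$. Hence the vertical factor of the determinant is oriented by $R$ for all flow lines, as it is for the constant ones.

\begin{lem}\label{lem:finite}
If $\cA_K$ is Morse, it has finitely many critical points with zero winding number in each degree.
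\end{lem}

\begin{proof}
By \eqref{eq:crit} and compactness, critical points give only finitely many pairs $(x,\eta\bmod\frac1m)$. Such a pair determines the loop $\wp\circ u$. For each capping of this loop, exactly one value of $\eta$ gives winding number zero. Changing the capping by $A\in\Gamma$ adds $m\om(A)$ turns around the fiber, and so changes the degree by $-2m\om(A)-2c_1^{TE}(A)=-2c_1^{TM}(A)$. Finally, $c_1^{TM}$ is injective on $\Gamma$.
\end{proof}

\subsection{A priori bounds}

\begin{lem}\label{lem:bounds}
On solutions of \eqref{eq:continuation} between two given critical points with zero winding number, $\EE$, $|\eta|$ and $r(u)$ are uniformly bounded from above.
\end{lem}

\begin{proof}
We write $H_s=c(s)F+K_s$ with $K_s$ supported in $U$, and $\cA(s)$ for the value of $\cA_{\gamma_s,H_s}$ at $(u(s,\cdot),\eta(s))$. The letter $C$ denotes constants independent of the solution.

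\emph{Energy.} From $\p_su=\eta bX-JY$ and $\Omega(Y,X)=-d\fr(Y)$ we obtain
\[
\cA'(s)=-e(s)^2-\eta\int_0^1\big(b\,d\fr(Y)+\p_s\gamma\,\mu_\tau(u)\big)\,dt-\int_0^1(\p_sH)(u)\,dt\,.
\]
The middle term is present only where $\p_s\gamma\neq0$. There $H=0$, so $d\fr(Y)=\p_t(\mu_\tau(u))$, and the integrand is $\p_t(b\,\mu_\tau(u))$. Hence
\begin{equation}\label{eq:energy}
\cA'(s)=-e(s)^2-\int_0^1(\p_sH)(u)\,dt\,.
\end{equation}
The total contribution of $\p_sK$ is bounded. Where $c'\neq0$ we have $\gamma=1$, so that
\[
\int_0^1|F(u)|\,dt\leq C\int_0^1\fr(u)\,dt=C(1+\tau+\eta')\leq C(1+e)\,.
\]
Integrating \eqref{eq:energy} gives $\EE\leq C+C\sqrt{\EE}$. Thus $\EE$ is bounded, and by \eqref{eq:energy} so is $|\cA(s)|$.

\emph{Single loops.} Since $\eta'$ is a mean value of $\mu_\tau(u)$, the loop $u(s,\cdot)$ has a point with $m\pi r^2=\tau+\eta'(s)$. Outside $U$ the vector fields $X$ and $X_H$ preserve $r$, so $|\p_tr(u)|\leq|Y|$ there. It follows that
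\begin{equation}\label{eq:loop}
\max_tr(u(s,t))\leq C(1+e(s))\,,\qquad\quad \min_tr(u(s,t))\geq r_0/2\quad\text{if }e(s)\leq\varepsilon\,,
\end{equation}
where $\varepsilon>0$ depends only on $U$ and $\tau$.

\emph{Lagrange multiplier.} As $\vartheta(X)=-\fr$, we have
\begin{equation}\label{eq:eta}
(1+\tau)\eta=\cA+\int_0^1\big(\vartheta(Y)+\vartheta(X_H)+H\big)\,dt\,.
\end{equation}
If $e(s)\leq\varepsilon$, then by \eqref{eq:loop} the loop lies in a fixed compact subset of $W$, and \eqref{eq:eta} gives $|\eta(s)|\leq C$. Every $s'\in\R$ is within distance $1+\EE/\varepsilon^2$ of such an $s$, and $|\eta(s')-\eta(s)|^2\leq\EE|s'-s|$. So $\eta$ is bounded.

\emph{Radius.} Where $r(u)>r_1$, put $\rho:=\frac1{2\pi}\log r(u)$ and $q:=\wp\circ u$. There $q$ solves \eqref{eq:floer} with $cf$ in place of $f$, and
\[
\p_s\rho=\alpha(\p_tu)+m\big(\eta\gamma+cf(q)\big)\,,\qquad \p_t\rho=-\alpha(\p_su)-m\eta b\,.
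\]
Using $d\alpha=m\wp^*\om$, $\p_tb=\p_s\gamma$ and $\eta'\geq-\tau$, we find
\[
\Delta\rho=m|\p_sq|^2+m\gamma\eta'+mc'f(q)\geq-C\,.
\]
Every unit interval contains an $s$ with $e(s)^2\leq\EE$, and at such $s$ the radius is bounded by \eqref{eq:loop}. We cut the cylinder along these circles into pieces $[s',s'']\x S^1$ of length at most $3$. On each piece, the maximum principle applied to $\rho+C(s-s')^2$ bounds $r(u)$.
\end{proof}

The constants are uniform in the families of homotopies that occur in (F4).

\subsection{Compactness}

Suppose for the moment that $\lambda\nu\geq2$. Let $\widetilde M$ be the universal cover of $M$, and put $d:=m\nu$. Since $\HH^2(\widetilde M;\Z)=\mathrm{Hom}(\pi_2(M),\Z)$, the pullback of $E$ to $\widetilde M$ is the $d$-th power of a Hermitian line bundle $L$ with connection, and $c_1^L=-\om/\nu$. The $d$-th power map
\[
L\longrightarrow E
\]
restricts to a covering $L\setminus\OO_L\to W$. This is the universal covering, because $c_1^L:\pi_2(M)\to\Z$ is onto. Near the zero section, $J$ is diagonal and the vector fields in \eqref{eq:continuation} are linear on the fibers. So the equation pulls back to a smooth equation on all of $L$.

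For generic data on $E$, the solutions in $L$ are cut out transversely too. For $\cA^\tau_f$, the proof of Lemma \ref{lem:regular} applies to a solution $(\tilde u,\eta)$: the variations $(\frac{2\pi}d\hat\zeta\tilde u,\hat\eta)$ lead to the same operator $\mathfrak D_c$. In the other cases (F3) applies. Indeed, the data are varied only near points of the projected solution that lie in $U$, and over $U$ the map $L\to E$ is a local diffeomorphism. From now on, generic data, including $h$, are chosen so that all spaces of flow lines with cascades in $W$ and in $L$ are cut out transversely.

\begin{prop}\label{prop:compact}
Assume (A1) or (A2). For generic data, every space of flow lines with cascades of dimension at most one between critical points with zero winding number is compact up to breaking. The broken limits lie in $W$ and break only at critical points with zero winding number.
\end{prop}

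\begin{proof}
By Lemma \ref{lem:bounds} and Gromov--Floer compactness, every sequence subconverges to a broken flow line with cascades in $E$. On each limit cylinder $u$, the convergence $u_k\to u$ is in $C^1_{loc}$ away from finitely many points at which spheres bubble off. A limit cylinder converges to critical loops, which lie in $W$, so it has finitely many zeros and they count positively. Each loop at which breaking occurs is a uniform limit of loops capped in $W$, and it inherits such a capping. We have to show that there are neither bubbles nor zeros.

Suppose first that (A1) holds or $\lambda\nu\leq-n$. A nonconstant $J$-holomorphic sphere $v$ has $v\cdot\OO_E=-m\Omega([v])<0$. By positivity of intersections it lies in $\OO_E$, where it is $j_t$-holomorphic. No such sphere exists, so there is no bubbling. A zero of $u$ would then force zeros of $u_k$, which is impossible.

Now let $\lambda\nu\geq2$. We first show that every bubble point is a zero of $u$. Suppose that $u$ maps a bubble point into $W$, and let $D$ be a small disk around that point. As $u_k$ maps into $W$,
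\[
\int_Du_k^*\Omega=\int_{\p D}u_k^*\vartheta\longrightarrow\int_{\p D}u^*\vartheta=\int_Du^*\Omega\,,
\]
and the limit tends to zero as $D$ shrinks. On the other hand, a bubble has area at least $1$, and $u_k^*\Omega\geq-C\,ds\wedge dt$ by \eqref{eq:continuation}. This is a contradiction.

It remains to exclude zeros. Away from its zeros, a limit cylinder $u$ is a locally uniform limit of maps to $W$ that are trivial on fundamental groups. It therefore lifts to $L\setminus\OO_L$. Near a puncture the lift is a bounded solution of a linear Cauchy--Riemann equation, so it extends to a solution $\tilde u$ in $L$. Let $z:=\tilde u\cdot\OO_L$. Then $z\geq0$, with $z>0$ if $u$ has a zero. Closing up $\tilde u$ with capping disks in $L\setminus\OO_L$ gives a sphere $B$ with $c_1^L(B)=z$, that is, $\om(B)=-\nu z$. So the index of $\tilde u$ differs from the difference of the degrees of its ends by
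\begin{equation}\label{eq:index}
2c_1^{TL}(B)=2\big(\lambda-\tfrac1\nu\big)\om(B)=-2(\lambda\nu-1)z\leq-2z\,.
\end{equation}
The degree differences telescope along the broken limit. If any limit cylinder had a zero, the lifted limit would therefore belong to a space of broken flow lines with cascades in $L$ of dimension at most $1-2<0$. By transversality this space is empty.
\end{proof}

By (F4) and Lemma \ref{lem:finite}, the critical points with zero winding number of a Morse functional $\cA_K$ now generate a chain complex of finite rank in each degree. Its homology $\RFH^{\w_0}_*(\cA_K)$ is thus also the limit of the filtered homologies over all action windows. Since $\PP$ is contractible, continuation gives canonical isomorphisms
\begin{equation}\label{eq:iso}
\RFH^{\w_0}_*(\cA_K)\cong\RFH^{\w_0}_*(\cA_{K'})\cong\RFH^{\w_0}_*(E,\Sigma_\tau)\,.
\end{equation}
For a degenerate $K$, we define $\RFH^{\w_0}_*(\cA_K)$ by a small Morse perturbation.

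\begin{rem}\label{rem:otherJ}
The same proof allows an end $(1,F)$ equipped with a generic $J$ that is diagonal only outside $U$. So such $J$ define the same homology $\RFH^{\w_0}_*(E,\Sigma_\tau)$.
\end{rem}

\subsection{Translated points and orderability}

Let $\{\varphi_t\}$ be a path of contactomorphisms with $\varphi_0=\mathrm{id}$. Define $\varrho_t$ and $k_t$ by $\varphi_t^*\alpha=\varrho_t\alpha$ and $k_t\circ\varphi_t=\alpha(\p_t\varphi_t)$. We identify $W$ with $(1,\infty)\x\Sigma$ by means of $\fr$. On $(0,\infty)\x\Sigma$, the isotopy
\[
(\fr,x)\longmapsto\big(\fr/\varrho_t(x),\varphi_t(x)\big)
\]
preserves $\vartheta$, and with our conventions its Hamiltonian is $-\fr k_t/m$. We take $\tau$ so large that $1+\tau>\max\varrho_t$. Then the trace of $\Sigma_\tau$ under the isotopy is a compact subset of $W$. Choose a cutoff function $\beta(\fr)\geq0$ with compact support in $(1,\infty)$ which equals $1$ near this trace. Choose also a nondecreasing $\chi:[0,1]\to[0,1]$ which equals $0$ near $[0,\frac12]$ and $1$ near $1$. We set
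\[
K^\varphi_t:=-\tfrac1m\,\chi'(t)\,\beta(\fr)\,\fr\,k_{\chi(t)}\in\KK\,,\qquad \RFH^{\w_0}_*(E,\Sigma,\{\varphi_t\}):=\RFH^{\w_0}_*(\cA_{K^\varphi})\,.
\]
The first assertion of Theorem \ref{thm:main}.(e) is now \eqref{eq:iso} together with part (a).

Along a critical loop of $\cA_{K^\varphi}$ we have $\beta=1$ and $\vartheta(X_{K^\varphi})+K^\varphi=0$. By \eqref{eq:crit} and \eqref{eq:eta}, a critical point with zero winding number therefore satisfies
\begin{equation}\label{eq:translated}
\varphi_1(x)=e^{2\pi im\eta}x\,,\qquad \varrho_1(x)=1\,,\qquad \cA_{K^\varphi}=(1+\tau)\eta\,.
\end{equation}
In particular, $x$ is a translated point of $\varphi_1$.

\begin{lem}\label{lem:spectral}
Suppose $\RFH^{\w_0}(E,\Sigma)\neq0$. Then there is a function $\fc:\KK\to\R$ with the following properties.
\begin{enumerate}[(a)]
\item $\fc(K')\leq\fc(K)+\int_0^1\max_E(K_t-K'_t)\,dt$.
\item $\fc(K)$ is the action of a critical point of $\cA_K$ with zero winding number.
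\end{enumerate}
\end{lem}

\begin{proof}
Fix a nonzero homogeneous class. If $\cA_K$ is Morse, let $\fc(K)$ be the minimum, over all cycles representing this class via \eqref{eq:iso}, of the largest action occurring in the cycle. By Lemma \ref{lem:finite} the minimum exists, and (b) holds. For two Morse functionals, (a) follows from \eqref{eq:energy} applied to the linear homotopy from $K$ to $K'$, since the perturbation in (F3) can be taken arbitrarily small.

By (a) and (F1), $\fc$ extends continuously to $\KK$, and (a) persists. Let $K_i\to K$ be as in (F1), and pick critical points of $\cA_{K_i}$ with action $\fc(K_i)$. Their loops lie in a fixed compact subset of $W$, and their multipliers are bounded by \eqref{eq:eta}. By the Arzel\`a--Ascoli theorem, a subsequence converges to a critical loop of $\cA_K$ which is contractible in $W$ and has action $\fc(K)$.
\end{proof}

Assume from now on that $\RFH^{\w_0}(E,\Sigma)\neq0$. By Lemma \ref{lem:spectral}.(b) and \eqref{eq:translated}, every element of $\Cont_0(\Sigma,\xi)$ has a translated point.

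According to \cite[Criterion 1.2.C]{EP00}, the group $\widetilde{\Cont_0}(\Sigma,\xi)$ is orderable if and only if there is no contractible loop of contactomorphisms with strictly positive contact Hamiltonian. Suppose that $\{\varphi_t\}$ is such a loop, based at the identity, with $k_t\geq\varepsilon>0$. Let $\{\varphi^a_t\}$, $a\in[0,1]$, be based loops joining the constant loop $\varphi^0$ to $\varphi^1=\varphi$. Let $\varsigma^a_t:=e^{2\pi ia\varepsilon t}$ be the Reeb path with contact Hamiltonian $a\varepsilon$. We use the same $\tau$, $\beta$ and $\chi$ for both families. By \eqref{eq:translated} and Lemma \ref{lem:spectral}, the two functions
\[
a\longmapsto\fc(K^{\varphi^a})\,,\qquad a\longmapsto\fc(K^{\varsigma^a})-\tfrac{1+\tau}m\,a\varepsilon
\]
are continuous and take values in $\frac{1+\tau}m\Z$. So both are constant and equal to $\fc(0)$. But $K^{\varphi^1}\leq K^{\varsigma^1}$, and Lemma \ref{lem:spectral}.(a) gives
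\[
\fc(0)+\tfrac{1+\tau}m\,\varepsilon=\fc(K^{\varsigma^1})\leq\fc(K^{\varphi^1})=\fc(0)\,.
\]
This contradiction finishes the proof of Theorem \ref{thm:main}.(e).

\end{document}
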